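# Statistical thermodynamics of long straight rigid rods on triangular lattices: asymptotically exact entropy and adsorption isotherm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous bounds are derived for the configurational entropy $s(\theta)$ of straight rigid $k$-mers on the triangular lattice at every coverage $\theta$. For large $k$, the entropy and the adsorption isotherm are those of perfectly aligned rods, down to vacancy fractions much larger than $k^{-2}\ln k$. This proves that the Guggenheim–DiMarzio theory with nematic order is asymptotically exact in that range. At full coverage the theory predicts an exponentially small entropy, whereas $s(1)=(1+o(1))\,k^{-2}\ln k$. The saturation law known for the square lattice therefore holds, with the same coefficient, when three orientations are allowed.

## 1. Introduction

A monolayer of linear molecules on a crystalline surface is commonly modeled as a lattice gas of $k$-mers, each covering $k$ consecutive sites. Excluded volume alone makes long rods align at intermediate coverage, and simulations indicate that the alignment is lost again near saturation [3]. No closed form is known for the thermodynamic functions.

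Matoz-Fernandez, Linares and Ramirez-Pastor [1] treated the triangular lattice by minimizing the Guggenheim–DiMarzio (GD) free energy [2] over the nematic order parameter. They reported good agreement with simulations for $k\le10$, including at saturation. Later work solved the model on a Husimi lattice of triangles [5], extending the solution on tree-like lattices [4]. None of these approximations comes with an error bound for the real lattice.

More is known on the square lattice. There, a nematic phase was proved to exist for large $k$ at low coverage [6,7]. Dhar and Rajesh [9] combined a strip calculation with the upper bound of Gagunashvili and Priezzhev [8] to show that the saturation entropy is asymptotic to $k^{-2}\ln k$. Shah, Dhar and Rajesh [10] argued, without proof, that the aligned state describes the system until the vacancy fraction falls to about $k^{-2}\ln k$. Rodrigues, Oliveira and Stilck [5] note that analogous saturation results are lacking for the triangular lattice.

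The third direction is a real obstacle. On the square lattice, a covered site that does not belong to a horizontal rod belongs to a vertical one. On the triangular lattice an alternative remains, and the interfaces between domains can be rough. The aim of this work is to show that these interfaces carry little entropy, and so to obtain the thermodynamic functions with controlled errors.

Section 2 defines the model and gives the lower bounds. Section 3 develops the counting scheme for the upper bounds. The resulting theorems are stated and compared with the GD theory in Section 4. Section 5 contains the conclusions.

## 2. Model and theory

The triangular lattice is written as $\mathbb Z^2$ with bonds along $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(1,1)$. Distances are measured in the maximum norm. A rod of direction $j$ with *start* $p$ covers $p,p+e_j,\dots,p+(k-1)e_j$. Rods may not overlap.

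Let $\Omega(M,N)$ count the configurations of $N$ rods on a periodic lattice of $M=L^2$ sites, with $L$ a multiple of $k$. The entropy $s(\theta)$, in units of $k_B$, is any limit point of $M^{-1}\ln\Omega$ as $L\to\infty$ with $kN/M\to\theta$. For $s(1)$ we take $N=M/k$ exactly. The adsorption energy and the internal partition function only shift the chemical potential $\mu$, and are omitted. Put

$$
q=\frac{\theta}{\theta+k(1-\theta)},\qquad \nu=k^2(1-\theta),\qquad \tau=\frac{k-1}{k}\,\theta,\qquad \varphi(x)=x\ln x .
$$

Thus $\nu$ is the number of vacancies per $k^2$ sites. The symbols $C$, $c$ and $O(\cdot)$ involve only absolute constants.

### 2.1 Aligned distribution of adsorbed $k$-mers

Place all rods along $e_1$ and divide them evenly among the rows. A row with $N'$ rods has at least $\binom{L-(k-1)N'}{N'}$ configurations, so

$$
s(\theta)\ge s_{\rm al}(\theta):=\varphi(1-\tau)-\varphi(\theta/k)-\varphi(1-\theta).\tag{1}
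$$

The corresponding isotherm and curvature are

$$
\beta\mu=-ks_{\rm al}'=\ln\frac{\theta}{k}+(k-1)\ln(1-\tau)-k\ln(1-\theta),\tag{2}
$$

$$
-s_{\rm al}''=\frac1{\theta(1-\theta)[\theta+k(1-\theta)]}.\tag{3}
$$

### 2.2 GD distribution

Let $x_j$ be the fraction of rods of direction $j$. The entropy of Ref. [1] is

$$
s_{\rm GD}(\theta)=\max_x\Big\{\sum_j\big[\varphi(1-\tau x_j)-\varphi(\theta x_j/k)\big]-\varphi(1-\theta)\Big\}.
$$

Ref. [1] imposes $x_2=x_3$, which does not affect what follows. Expanding $\varphi(1-y)=-y+\sum_{i\ge2}y^i/[i(i-1)]$ shows that the expression in braces equals

$$
s_{\rm al}-\frac\theta k\sum_j\varphi(x_j)-\sum_{i\ge2}\frac{\tau^i}{i(i-1)}\Big(1-\sum_jx_j^i\Big).
$$

With $u=1-\max_j x_j$, we have $-\sum_j\varphi(x_j)\le u\ln(2e/u)$ and $1-\sum_jx_j^2\ge u$. Using $\tau\ge\theta/2$ and maximizing over $u$ gives

$$
0\le s_{\rm GD}-s_{\rm al}\le\frac{2\theta}{k}\,e^{-k\theta/8}.\tag{4}
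$$

### 2.3 Fully covered bands

Following Ref. [9], fill bands of $k$ rows with single vertical rods and $k\times k$ blocks of horizontal rods. The number of fillings of a band obeys $F_L=F_{L-1}+F_{L-k}$. It grows as $e^{xL/k}$, where $e^x(1-e^{-x/k})=1$. Hence $xe^x\ge k$, and for $k\ge3$

$$
k^2s(1)\ge x\ge\ln k-\ln\ln k.\tag{5}
$$

## 3. Counting scheme

Each upper bound comes from a short description of a configuration.

### 3.1 Preliminaries

Extend a configuration periodically and keep the rods that meet $\Lambda=\{1,\dots,L\}^2$. Those not contained in $\Lambda$ form the *frame*. There are $e^{O_k(L)}$ possible frames, so we may fix one.

Let $n$ be the number of rods kept. Let $h$ be the number of *holes*, meaning uncovered sites within distance $3k$ of $\Lambda$. Put $B=M/k^2$. Since $L\to\infty$ at fixed $k$, boundary terms $O_k(L)$ are negligible against $B$ and will not be displayed. In particular,

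$$
n\le kB,\qquad h=\nu B,\qquad q=\frac n{n+h},\qquad \ln\binom{n+h}{n}=Ms_{\rm al}+o(M).
$$

Scan the sites in lexicographic order. The first site not yet accounted for is a hole or the start of a rod, so there are at most $3^n\binom{n+h}{n}$ configurations. This covers bounded $k$ in the estimates below, and we assume from now on that $k$ is large.

The *state* of a site is "empty" or the direction of its rod. The *class* of a site is its residue in $\mathbb Z_k^2$. A *$k$-polygon* is a simple cycle with steps $\pm ke_j$; all its vertices have the same class.

**Lemma 1.** At most $12n+6h$ pairs of adjacent sites have different states.

*Proof.* Suppose adjacent sites belong to rods of different directions. The lines of these rods meet at one of the two sites or at a common neighbor. If neither site were an end of its rod, both rods would contain that point. So each pair counted contains a rod end or a hole. ∎

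The next lemma uses the classical finiteness principle for disjoint curves in the plane.

**Lemma 2.** Let $1\le R\le k/1000$. Consider distinct $k$-polygons $P_i$ within distance $3k$ of $\Lambda$, whose classes are equal or at least $R$ apart. Suppose there are disjoint simple closed curves $\gamma_i$, where $\gamma_i$ follows $P_i$ within distance $2R$ for one or more turns. Then there are $O(B)$ polygons.

*Proof.* Divide the polygons into $O(1)$ families, with the classes in each family within $k/100$ of one class $a$. In a family, $P_i=P_i^0+z_i$, where $P_i^0$ has class $a$ and $|z_i|\le k/100$. Mark the centers of the $O(B)$ relevant triangles of $a+k\mathbb Z^2$.

By comparison of winding numbers, $\gamma_i$ encloses the same marks as $P_i^0$. These nonempty sets of marks are pairwise nested or disjoint, so only $O(B)$ different sets occur. Each set determines $P_i^0$.

If $P_i^0=P_j^0$, one curve encloses the other. Comparing their extreme coordinates gives $|z_i-z_j|\le4R$, which leaves $O(1)$ possibilities. ∎

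### 3.2 Low and intermediate coverage

Let $R=\lceil q^{-1/2}\rceil$. If $R>k$, then $n\le M\sqrt q/k$, and the scan above already gives Eq. (6) below. Suppose $R\le k$.

For each pair of directions $i<j$, use $(e_i,e_j)$ as a basis and divide the plane into $k\times k$ cells. Within a cell, an $i$-rod starting at $(x,y)$ would meet a $j$-rod starting at $(x',y')$ whenever $x\le x'$ and $y\ge y'$. The union $A$ of these forbidden quadrants is a staircase-shaped set that contains every $j$-start and no $i$-start.

Divide the cell into boxes of side $R$, the last ones possibly smaller, and record which boxes meet $A$. There are $e^{O(k/R)}$ possible records per cell. A box lies inside $A$ if its lower right diagonal neighbor meets $A$. So the record excludes one of the two directions at all but $O(kR)$ sites of the cell.

After this is done for the three pairs, at most one direction can start at each site, apart from $O(MR/k)$ ambiguous sites.

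Given the records, run the scan at random. Choose a hole with weight $1-q$ and each permitted rod with weight $q$, and normalize. The total weight is at most $1$ at an ordinary site and at most $1+2q$ at an ambiguous site. Every compatible configuration therefore has probability at least

$$
q^n(1-q)^h\,e^{-O(qMR/k)}.
$$

These probabilities sum to at most one, and there are $e^{O(M/(kR))}$ records. Hence

$$
s(\theta)\le s_{\rm al}(\theta)+C\sqrt q/k.\tag{6}
$$

### 3.3 High coverage

Here we prove

$$
k^2\,[s(\theta)-s_{\rm al}(\theta)]\le C\big[\ln k+\sqrt\nu\,\ln(2+\nu)\big].\tag{7}
$$

For $\nu>k^{3/2}$ this follows from Eq. (6), because $q\le k/\nu$. Assume $\nu\le k^{3/2}$, and put

$$
R=\lceil2+\sqrt\nu\,\rceil,\qquad R_1=R\lceil\ln k\rceil.
$$

Take three nested $k$-periodic partitions of the lattice into rectangular boxes. The sides equal $k$ at level 0, lie in $[R_1,2R_1]$ at level 1, and lie in $[R,2R]$ at level 2. Let $\Gamma_i$ be the union of the top rows and rightmost columns of the level-$i$ boxes, and let $h_i$ be the number of holes on $\Gamma_i$.

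The *$i$-trace* of a configuration lists, for each rod, its direction and its intersection with $\Gamma_i$. It determines the rod's *chord* $I$, which is the intersection of its line with the box containing its start. A rod of direction $e$ always covers the last site of $I$. It also covers its *middle*, the sites strictly between $I$ and $I+ke$. For each $p\in I$ it covers exactly one of $p$ and $p+ke$.

Average over the $k^2$ translations of the partitions. By Lemma 1 and Markov's inequality, some translation has

- $O((n+h)/k)$ changes of state along the rows and columns of $\Gamma_0$;
- $h_1\le Ch/R_1$ and $h_2\le Ch/R$.

We record that translation, at negligible cost.

**Step 1: the 0-trace.** The states on $\Gamma_0$ are specified by their changes, in $\exp[O(B(1+\nu/k)\ln k)]$ ways. They determine the 0-trace. Indeed, on a line of direction $j$, the $t$-th rod contains the $t$-th site of state $j$ in each class.

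**Step 2: refining the trace.** Fix the $(i-1)$-trace, where $i=1$ or $2$. Form a graph on $\Gamma_i$ by joining $p$ to $p+ke$ for every rod and every $p\in I\cap\Gamma_i$, where $I$ is the rod's level-$(i-1)$ chord. No edge is repeated, because two rods cannot have the same direction and chord. The numbers of edges satisfy $E_1\le kn$ and $E_2\le2R_1n$.

A configuration orients each edge toward the endpoint that its rod covers, and this orientation determines the $i$-trace. Each vertex receives at most one arrow, so each component is a tree or contains exactly one cycle. This is a $k$-mer version of the spanning webs used for dimers with vacancies [11].

In a tree, exactly one vertex receives no arrow, and that vertex fixes the orientation. If the tree contains a site in the middle of a rod, that site is the vertex. Otherwise the vertex is a hole. There are thus $h_i$ trees with a free choice. By the arithmetic–geometric mean inequality, they allow at most $(1+E_i/h_i)^{h_i}$ choices.

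A component with a cycle is fixed by the sense of that cycle. The cycles are $k$-polygons. If two of them meet at a site, one of the four combinations of senses is impossible:

- If the two edges through that site belong to the same rod, they come from $p<p'$ in its chord. The rod cannot cover both $p$ and $p'+ke$.
- If they belong to different rods, each edge has an orientation that forces its rod to cover the common site.

So any set of cycles that realizes all combinations of senses consists of disjoint polygons. By Lemma 2 with $R=1$, it has $O(B)$ members.

The Sauer–Shelah lemma [12] says that a family of binary strings of length $t$ has at most $\sum_{j\le d}\binom tj$ members if no $d+1$ coordinates realize all patterns. Here $t=O(M)$ and $d=O(B)$. The number of $i$-traces compatible with the given $(i-1)$-trace is therefore at most

$$
(1+E_i/h_i)^{h_i}\,e^{O(B\ln k)}.\tag{8}
$$

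**Step 3: removing branch points.** Fix the 2-trace, and represent each level-2 box by its lower left corner. Each rod joins a box $Q$ to $Q+ke$. The rods joining a given pair of boxes form a *bundle* of at most $4R$ rods. To *freeze* a rod is to specify its position, in at most $2R$ ways.

Suppose bundles leave both of two boxes in the same three of the six directions $\pm e_j$. Let $z$ be the displacement between the boxes, with $|z|\le k/10$. We claim that

$$
|\det(u,z)|\le6R\quad\text{for one of the three directions }u.\tag{9}
$$

Otherwise two of the directions, $u$ and $v$, lie strictly on the same side of the line through $z$. After exchanging them if necessary, $z=\alpha u-\alpha'v$ with $6R<\alpha,\alpha'\le k/5$. A rod leaving the first box along $u$ then crosses a rod leaving the second along $v$, which is impossible.

Divide the plane into cells of side $k/10$. For each cell and each triple of directions that occurs at a box of the cell, choose one such box. Freeze all bundles that leave a box of the cell in a direction $u$ of the triple with $|\det(u,z)|\le6R$, where $z$ is measured from the chosen box. These rods lie on $O(R)$ lines per cell, so $O(BR)$ rods are frozen in all.

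By Eq. (9), every box now meets at most two unfrozen bundles. These bundles form disjoint paths and cycles. Orient each path and cycle.

**Step 4: removing closed circuits.** Call the middle of a rod together with the last site of its chord its *sure part*. The *reach* of an unfrozen rod is the longest segment that contains its sure part, lies between the outer ends of $I$ and $I+ke$, and avoids the frozen rods and all other sure parts. A rod always lies in its reach.

Two reaches can meet only in a box that one of the rods, $b$, enters and the other, $r$, leaves. In that case write $b\to r$.

Suppose a cycle of bundles contains a directed circuit of this relation, and take a shortest one. Its nonconsecutive reaches are disjoint, since an intersection would give a shorter circuit. It therefore traces a simple closed curve within $2R$ of the $k$-polygon of the cycle. Curves from different cycles are disjoint.

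By Lemma 2, only $O(B)$ cycles contain a circuit. Freeze one bundle in each. This adds $O(BR)$ frozen rods and makes the relation acyclic.

**Step 5: placing the remaining rods.** Take them in an order compatible with $\to$. For a rod $r$, let $J$ be the part of its reach in the box that it leaves. All other rods that could meet $J$ have already been placed, and the trace gives the states on $\Gamma_2$. So the number of holes in $J\setminus\Gamma_2$ determines how many sites of $J$ are covered by $r$, and hence the position of $r$.

The sets $J$ are disjoint. These numbers of holes therefore sum to at most $h-h_2$, and the number of choices is at most

$$
\binom{n+h-h_2}{n}\le\binom{n+h}{n}\Big(\frac h{n+h}\Big)^{h_2}.\tag{10}
$$

We now collect the costs, using that $x\ln(1+A/x)$ increases with $x$.

- For $i=1$, the logarithm of Eq. (8) is $O(B\ln k+h/R)$.
- For $i=2$, the first factor in Eq. (8), multiplied by the last factor in Eq. (10), is at most $(1+2R_1h/h_2)^{h_2}=\exp[O((h/R)\ln R_1)]$.
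- The frozen rods contribute $\exp[O(BR\ln R)]$.

Together with Step 1, this gives

$$
k^2(s-s_{\rm al})\le C\big[(1+\nu/k)\ln k+\sqrt\nu\,\ln R_1+R\ln R\big].
$$

Both $(\nu/k)\ln k$ and $\sqrt\nu\ln\ln k$ are $O(\ln k+\sqrt\nu\ln(2+\nu))$. Equation (7) follows.

### 3.4 Full coverage

Equation (7) gives $s(1)=O(k^{-2}\ln k)$. To find the coefficient we record only about one rod per $k^2$ sites, an idea modeled on the square-lattice bound [8]. The recorded rods are chosen according to the covering. Put

$$
\eta=(\ln k)^{-1/4},\qquad m=\lceil\eta k\rceil,\qquad w=\lceil\eta^2k\rceil.
$$

Relative to an origin to be chosen, define

$$
\ell_1=y,\qquad \ell_2=-x,\qquad \ell_3=x-y.
$$

These sum to zero. The function $\ell_j$ is constant along direction $j$ and changes by $\pm1$ per step along the other two. The *anchor* of a rod of direction $j$ is its unique site with $\ell_{j-1}\equiv0\pmod k$, with indices taken modulo 3. We write $\|t\|$ for the distance from $t$ to $k\mathbb Z$.

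The construction is described for vertical rods, whose anchors lie in the rows $y\equiv0$. It is repeated for the other two directions by rotating the lattice through $120^\circ$.

**Tame and wild rods.** A *run* is a maximal vertical segment covered by vertical rods. A pair of horizontally adjacent sites is *exposed* if exactly one of them lies in a run. By Lemma 1 there are $O(kB)$ exposed pairs.

A *notch* is a gap between consecutive runs of a column, both of which share a row with a single run of an adjacent column. We claim that there are $O(B)$ notches.

By symmetry, suppose the single run is on the left. Every site of the notch then starts a nonvertical rod. Suppose two such notches have their lowest sites in one square of side $k/10$. Runs have length at least $k$, so the notches lie in different columns. The rod starting at the lowest site of the left notch reaches the column of the right notch within $k/5$ rows of that notch's lowest site. It must pass through that notch, so its preceding site lies in a run. This contradiction proves the claim.

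Two runs in adjacent columns are *linked* if they have equal length, share a row, and neither shares a row with another run of the other's column. If their starts differ by an offset $d$, they produce $2d$ exposed pairs.

Suppose a run has no link on one side. Then one of the following holds on that side:

- it shares no row with any run, and so has at least $k$ exposed pairs;
- it covers or borders a notch;
- it and its only neighbor have no other partners but differ in length, and so have at least $k$ exposed pairs.

Each notch or exposed pair is used a bounded number of times. Hence there are $O(B)$ missing links.

Divide the columns into fixed strips of width $w$. Within a strip, the links join the runs into chains. Call a chain, its runs and its rods *tame* if the chain crosses the whole strip and its offsets sum to at most $m$. Call them *wild* otherwise. There are $O(B+kB/m)$ wild chains, and therefore $O(\eta kB)$ wild runs. In adjacent columns of a strip, a wild run never shares a row with a tame run.

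A *wild pair* is an exposed pair inside a strip whose run is wild. The wild pairs form vertical sequences with the run on a fixed side. Each maximal sequence stops at the end of a wild run in one of its two columns, so there are $O(\eta kB)$ sequences.

Consider a sequence with the run on the left; the other case is symmetric. All its right-hand sites, except possibly the lowest, start nonvertical rods. A diagonal start cannot lie directly below a horizontal start, because the two rods would collide. So the sequence has horizontal rods below and diagonal rods above.

Call a nonvertical rod $b$ *stacked* if $b\pm e_2$ also belong to the covering. In each sequence, all but $O(1)$ pairs contain an end of a rod $b$ such that $b$ and $b\pm e_2$ are all stacked. Call the other wild pairs *exceptional*. They number $O(\eta kB)$.

*Mark* a stacked rod if its start lies in an anchor row. A nonexceptional wild pair in an anchor row is within distance 1 of an end of a marked rod. That rod is $b$ or $b-e_2$, since the two ends of a diagonal rod differ in height by $k-1$.

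A rod can be stacked in only one direction. For example, if $b$ is horizontal, then $b+e_2$ and $b+e_3$ overlap. This fact produces the coefficient 1.

**The record.** Call a strip *central* if it contains a column with $\|x\|\le10m$. The *control rows* of a strip are the anchor rows. For central strips, they also include the rows whose residue in $[0,k)$ is a multiple of $\lfloor k/100\rfloor$. For each direction we record:

1. which squares of a fixed $m\times m$ grid contain the start of a rod;
2. for each strip, which intervals of a fixed partition into $m$ rows contain the start of a tame rod in its first column;
3. which sites of the control rows are covered by wild rods.

Items 1 and 2 take $O(B\eta^{-3})$ bits. Item 3 is determined by one bit per strip and control row, which totals $O(B\eta^{-2})$, and by the wild pairs on the control rows. Those pairs are specified by a list containing

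- the marked rods, with $O(1)$ bits each to indicate the nearby wild pairs;
- the exceptional pairs on anchor rows;
- the wild pairs on the additional control rows.

Average over the $k^2$ choices of origin. Summed over the three directions, the mean numbers of entries of these types are at most $n/k$, $O(\eta B)$ and $O(\eta B)$. So for some origin the list has at most $(1+C\eta)B$ entries.

The entries come from a pool of size $O(kB)$, so there are at most $(Ck)^{(1+C\eta)B}$ lists. The logarithm of the number of records needed is at most

$$
B\big[\ln k+O(\eta\ln k+\eta^{-3})\big]=B\big[\ln k+O((\ln k)^{3/4})\big].\tag{11}
$$

**Lemma 3.** The frame, the origin and the record determine the covering.

*Proof.* Suppose two coverings $T\ne T'$ have the same data.

*Matching the rods.* Item 2 matches the tame rods of $T$ with collinear tame rods of $T'$, shifted by at most $3m$. Item 3 matches the wild rods through their anchors. In central strips, matched wild rods share all their control sites, so their shift is at most $k/100$. We obtain a bijection $r\mapsto r'$ between overlapping collinear rods. It fixes the frame.

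Item 1 gives the following property.

> (P) If nonparallel rods $b\in T$ and $r'\in T'$ share a site $p$, then $p$ is within $2m$ of an end of one of them.

Indeed, $T$ contains a rod $r'+v$ with $|v|<m$. Write $v=\alpha e_i+\alpha'e_j$, where $i$ and $j$ are the directions of $b$ and $r'$. Then $|\alpha|,|\alpha'|<2m$. If (P) failed, the site $p+\alpha e_i$ would lie in both $b$ and $r'+v$.

*A polygon of moving sites.* The two coverings cover the same sites. So the sets $r\setminus r'$ and the sets $r'\setminus r$ have the same union $S$. If $r$ is shifted along the step $u$, send $p\in r\setminus r'$ to $p+ku\in r'\setminus r$. This is a permutation of $S$.

The segment $[p,p+ku]$ lies in $r\cup r'$ and contains $r\cap r'$ in its interior. It cannot also contain the overlap of a second matched pair, so the permutation has no cycle of length two. Its cycles are therefore $k$-polygons in $\Lambda$.

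We choose a cycle $P$, of class $a$, with two properties. First, $a_i=\ell_i(a)$ satisfies $\|a_i\|>10m$ for each $i$. Second, on each side of $P$ the anchor lies in $r\cap r'$. There are two cases.

- If some rod shifts by more than $k/100$, it is wild and not central. Among its more than $k/100$ sites in $S$, one satisfies the first property. Take the cycle through that site. The second property holds on wild sides by the matching, and on tame sides because their shift is at most $3m$.
- Otherwise, take any cycle and move the origin so that all $\|a_i\|\ge k/4$, redefining the anchors. The second property holds because all shifts are at most $k/100$.

From here on, only these two properties and (P) are used.

Let $c_j$ be the class with $\ell_j=a_j$, $\ell_{j-1}=0$ and $\ell_{j+1}=-a_j$. This is the class of the anchors on sides of direction $j$. On the four classes $a,c_1,c_2,c_3$, the function $\ell_i$ takes the three values $a_i$, $0$ and $-a_{i-1}$. These are more than $10m$ apart.

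Let $D_i$ consist of the residues at distance between $1$ and $2m$ from these values. Put

$$
G_i=\mathbb Z_k\setminus(D_i\cup\{a_i\}).
$$

Let $\mathcal E$ be the set of classes, other than $a,c_1,c_2,c_3$, for which $\ell_i\notin G_i$ for some $i$.

*A coloring argument.* For a finite set $A$ of sites, let $[A]$ be the function on $\mathbb Z_k^2$ that counts its sites in each class. Work modulo the space $\mathcal L$ of real functions of the form $f_1(\ell_1)+f_2(\ell_2)+f_3(\ell_3)$. Every rod $b$ has $[b]\in\mathcal L$. Let $\bar P$ be the set of sites on or inside $P$. We evaluate $[\bar P]$ in two ways.

First, a closed edge of the lattice $a+k\mathbb Z^2$ gives $\mathbf 1_a$ modulo $\mathcal L$. So does a closed triangle. To see this, take $a=0$ and split $\{0\le y\le x\le k\}$ into the edge $x=k$ and the remainder. On $0\le x,y<k$ the remainder gives

$$
\mathbf 1_{y\le x}=1+\frac{x-y-[(x-y)\bmod k]}{k}\in\mathcal L.
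$$

The other triangle is its mirror image. Inclusion–exclusion and Euler's formula for a disk now give

$$
[\bar P]\equiv\mathbf 1_a\pmod{\mathcal L}.\tag{12}
$$

Second, $[\bar P]=\sum_{b\in T}[b\cap\bar P]$, and $[b\cap\bar P]\equiv-[b\setminus\bar P]$. We show that, for each $b$, one of these two functions is supported in $\mathcal E$. Let $b$ have direction $i$.

Suppose $\ell_i(b)\equiv a_i$. Then $b$ has one site of class $a$ and one of class $c_i$, and its other classes lie in $\mathcal E$. It suffices to show that the two special sites are both in $\bar P$ or both outside it. If the first is not on $P$, the second lies on an incident edge of $a+k\mathbb Z^2$, on the same side of $P$. If the first is on $P$, then $b$ is the rod $r$ of a side of $P$, and its anchor is on that side.

Now suppose $\ell_i(b)\not\equiv a_i$. Any site $p\in b\cap P$ lies in $r'\setminus r$ for a side of direction $j\ne i$. It lies strictly between the anchor and the final vertex of that side, both of which belong to $r'$.

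- If some such $p$ is within $2m$ of an end of $r'$, it is within $2m$ of the anchor or the vertex. Then $\ell_i(b)\in D_i$, and all classes of $b$ lie in $\mathcal E$.
- Otherwise, by (P), each such $p$ is within $2m$ of an end of $b$. The piece of $b$ from $p$ to that end has its classes in $\mathcal E$. Indeed, $p$ has $\ell_j\equiv a_j$ and is neither a vertex nor an anchor, and the other sites have $\ell_j\in D_j$. What remains of $b$ misses $P$, so it is entirely inside or entirely outside.

Comparison with Eq. (12) gives a function $\Phi=\sum_if_i(\ell_i)$ such that

$$
\Phi(a)=1,\qquad \Phi(c_j)=0,\qquad \Phi=0\ \text{ wherever }\ell_i\in G_i\text{ for all }i.\tag{13}
$$

*The contradiction.* Let $\omega_i$ be the oscillation of $f_i$ on $G_i$. Choose $u,u+d\in G_1$ with $f_1(u)-f_1(u+d)=\omega_1$. Each $G_i$ omits at most $12m+1<k/5$ residues. So there is a $v$ with

$$
v,\ v-d,\ v-2d\in G_2,\qquad -u-v,\ -u-v+d\in G_3.
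$$

The last part of Eq. (13) gives

$$
f_2(v-d)-f_2(v)=f_2(v-2d)-f_2(v-d)=\omega_1.
$$

Thus $\omega_2\ge2\omega_1$, and cyclically. All three oscillations vanish.

So $f_i$ equals a constant $\kappa_i$ on $G_i$, and $\kappa_1+\kappa_2+\kappa_3=0$. Since $\ell_i(c_j)\in G_i$ for $i\ne j$, the condition $\Phi(c_j)=0$ gives $f_j(a_j)=\kappa_j$. But then $\Phi(a)=0$, contrary to Eq. (13). ∎

## 4. Results

Equations (1), (6) and (7) give the entropy at partial coverage. Equations (5) and (11), with Lemma 3, give it at saturation.

**Theorem 1.** There is an absolute constant $C$ such that, for all $k\ge3$ and $0<\theta<1$,

$$
0\le s(\theta)-s_{\rm al}(\theta)\le E(\theta):=C\min\left\{\frac{\sqrt q}{k},\ \frac{\ln k+\sqrt\nu\,\ln(2+\nu)}{k^2}\right\}.
$$

**Theorem 2.** There is an absolute constant $C$ such that, for all $k\ge3$,

$$
\ln k-\ln\ln k\le k^2s(1)\le\ln k+C(\ln k)^{3/4}.
$$

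In particular, $k^2s(1)/\ln k\to1$.

Theorem 1 also determines the isotherm.

**Theorem 3.** Let $\theta_*$ be the coverage given by Eq. (2) at chemical potential $\mu$. Let $\theta$ be any equilibrium coverage of the triangular-lattice gas at the same $\mu$, in the limit $L\to\infty$. If $k\to\infty$ and $k^2(1-\theta_*)/\ln k\to\infty$, then

$$
\frac{1-\theta}{1-\theta_*}\to1.
$$

*Proof.* Let $\Delta(\theta)\ge0$ be the distance from $s_{\rm al}(\theta)$ up to the tangent of $s_{\rm al}$ at $\theta_*$. The grand canonical weights concentrate on coverages that maximize $s+\beta\mu\theta/k$. By Theorem 1, these satisfy $\Delta(\theta)\le E(\theta)$. This includes $\theta\to1$, to which the proof of Eq. (7) also applies.

Put $g(\theta)=\min\{1/k,1-\theta\}$. Use the second bound in $E$ for $\nu\le k^{3/2}$ and the first otherwise. For each $\xi>0$ and all large $k$, this gives

$$
E(\theta)\le\xi\,g(\theta)+C_\xi\,k^{-2}\ln k.\tag{14}
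$$

Equation (3) gives $-s_{\rm al}''\ge g/[2(1-\theta)^2]$. Put $t=|\theta-\theta_*|/(1-\theta_*)$ and fix $0<\epsilon\le1/2$. Integrating up to $t=\epsilon$ and then using convexity gives

$$
\Delta(\theta)\ge c\,\epsilon\,t\,g(\theta_*)\qquad(t\ge\epsilon).
$$

On the other hand, $g(\theta)\le(1+t)g(\theta_*)$, and $k^{-2}\ln k=o(g(\theta_*))$ by hypothesis. For small enough $\xi$, Eq. (14) then gives $\Delta>E$ whenever $t\ge\epsilon$ and $k$ is large. ∎

These results can be compared with the earlier theories as follows.

1) At any fixed $0<\theta<1$, Theorem 1 and Eq. (4) give $|s-s_{\rm GD}|=O_\theta(k^{-3/2})$. The free energy per molecule of Ref. [1] is thus correct to within $O_\theta(k^{-1/2})\,k_BT$. In particular, the orientational entropy $\ln3$ per molecule is absent from the true free energy.

2) Uniformly in $\theta$, Theorem 1 gives $s-s_{\rm al}=O(k^{-5/4}\sqrt{\ln k})$. Moreover, $s/s_{\rm al}\to1$ whenever $\theta$ stays away from zero and $\nu\to\infty$. This follows from $k^2s_{\rm al}\ge\nu\ln(1+\theta k/\nu)$, using Eq. (7) for $\nu\le\sqrt k$ and Eq. (14) otherwise.

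3) At saturation, Eq. (4) gives $s_{\rm GD}(1)\le2e^{-k/8}/k$, while Theorem 2 gives $s(1)\sim k^{-2}\ln k$. The agreement at $\theta=1$ reported in Ref. [1] for short rods cannot persist, in relative terms, as $k$ grows.

4) The scale $k^{-2}\ln k$ in Theorem 3 is the one at which the aligned state ceases to be optimal. This is the tangent argument of Ref. [10]. With $q$ evaluated at $\theta_*$, the aligned state has spreading pressure $\Pi$ given by
$$
\beta\Pi-\beta\mu/k=-k^{-1}\ln q\le(1-\theta_*)/\theta_*.
$$
The fully covered states give $s(1)$ instead. By Eq. (5), they have the larger pressure once $k^2(1-\theta_*)\le(1-\epsilon)\ln k$ and $k$ is large. Theorem 3 proves the converse prediction, that the aligned isotherm holds at all vacancy fractions much larger than this scale.

## 5. Conclusions

The adsorption of long straight rods on the triangular lattice has been analyzed without a mean-field approximation. The results (1) bound the error of the nematic GD entropy at every coverage; (2) establish the aligned isotherm for vacancy fractions much larger than $k^{-2}\ln k$; and (3) determine the saturation entropy, $s(1)\sim k^{-2}\ln k$, which the GD theory misses.

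The constants have not been evaluated, so the theorems give no numerical estimates for short rods. For bounded $\nu>0$, the upper bound on the entropy is $O(k^{-2}\ln k)$, with an undetermined coefficient. The theorems concern thermodynamic functions, and do not establish long-range orientational order or the order of either phase transition.

## References

1. D. A. Matoz-Fernandez, D. H. Linares and A. J. Ramirez-Pastor, arXiv:1207.0659 (2012).
2. E. A. DiMarzio, *J. Chem. Phys.* **35**, 658 (1961).
3. A. Ghosh and D. Dhar, *EPL* **78**, 20003 (2007).
4. D. Dhar, R. Rajesh and J. F. Stilck, *Phys. Rev. E* **84**, 011140 (2011).
5. L. R. Rodrigues, T. J. Oliveira and J. F. Stilck, arXiv:2410.00994 (2024).
6. M. Disertori and A. Giuliani, *Commun. Math. Phys.* **323**, 143 (2013).
7. Q. He, arXiv:2607.10510 (2026).
8. N. D. Gagunashvili and V. B. Priezzhev, *Teor. Mat. Fiz.* **39**, 347 (1979).
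9. D. Dhar and R. Rajesh, *Phys. Rev. E* **103**, 042130 (2021); arXiv:2012.07223.
10. A. Shah, D. Dhar and R. Rajesh, *Phys. Rev. E* **105**, 034103 (2022); arXiv:2109.07881.
11. J. Bouttier, M. Bowick, E. Guitter and M. Jeng, *Phys. Rev. E* **76**, 041140 (2007); arXiv:0706.1016.
12. N. Sauer, *J. Combin. Theory A* **13**, 145 (1972); S. Shelah, *Pacific J. Math.* **41**, 247 (1972).
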